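# Game Theory with Boundedly Translucent Players

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

A player is *translucent* if a change in her strategy may change what the others do. Halpern and Pass characterized common counterfactual belief of rationality (CCBR) in two extreme cases. Without translucency it yields rationalizability, and with unrestricted translucency it yields iterated deletion of minimax dominated strategies. They left open the case of *$\epsilon$-counterfactual structures*, where a switch moves a player's beliefs about the others by at most $\epsilon$ in total variation distance.

We settle this case for every $\epsilon\in[0,1]$. CCBR characterizes the strategies that survive iterated deletion of *$\epsilon$-minimax dominated* strategies, that is, strategies beaten by a mixture of alternatives whose payoffs have been capped and then reduced by a fee proportional to $\epsilon$. The theorem holds in every game with bounded payoffs, finite or not, if beliefs may be finitely additive. Countably additive beliefs suffice for compact games with continuous payoffs, and finite structures suffice for finite games. In a finite game, the least $\epsilon$ at which a strategy is consistent with CCBR can be computed in polynomial time.

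## Categories and Subject Descriptors

F.4.1 [**Mathematical Logic and Formal Languages**]: Mathematical Logic—*modal logic*; J.4 [**Social and Behavioral Sciences**]: Economics

## 1. INTRODUCTION

Two suppliers must each decide whether to *honor (C)* or *break (D)* an agreement. Each gets 3 if both honor it, and 1 if both break it. If just one breaks it, she gets 5 and the other gets 0. Breaking the agreement takes preparation, and preparations can be noticed. How likely must that be for honoring the agreement to be rational?

Suppose that supplier 1 is sure that supplier 2 intends to play $C$. She thinks that, were she to switch to $D$, he would notice and follow suit with probability $\epsilon$. Switching is then worth $5-4\epsilon$, so she needs $\epsilon\ge 1/2$.

But a less trusting supplier needs less. Suppose that she has the following beliefs.

- With probability $2/3$, supplier 2 plays $D$ no matter what.
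- With probability $1/3$, he is honest but watchful: he plays $C$, but would notice a switch and answer it with $D$.

Now $C$ and $D$ are both worth 1, so $C$ is rational, although a switch has an effect with probability only $1/3$. As we shall see, no beliefs bring this number below $1/3$.

We want to answer the same question for all games, when players also reason about each other's rationality. We work in the framework of Halpern and Pass [2013a; 2013b], where each player has beliefs about what would happen if she switched strategies. Their analogue of common belief of rationality is *common counterfactual belief of rationality (CCBR)*: each player is rational, expects the others to remain rational whichever strategy she switches to, expects them to have the same expectations, and so on.

For finite games, their main theorem [2013a, Theorem 3.8] identifies the strategies consistent with CCBR as those that survive iterated deletion of minimax dominated strategies. That theorem lets a switch change the others' behavior with certainty, so it cannot distinguish a remote chance of a leak from full transparency. Halpern and Pass therefore proposed $\epsilon$-counterfactual structures, in which actual and counterfactual beliefs about the others are $\epsilon$-close. Their theorem is the case $\epsilon=1$. They showed that $\epsilon=0$ gives rationalizability, and left the remaining values open.

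Our results are as follows.

- For every $\epsilon\in[0,1]$, CCBR in $\epsilon$-counterfactual structures characterizes iterated deletion of *$\epsilon$-minimax dominated* strategies. This notion of domination mentions only payoffs. In finite games it is strict domination by a mixed strategy when $\epsilon=0$, and minimax domination when $\epsilon=1$.
- The game need not be finite. With finitely additive beliefs, we assume only that payoffs are bounded. If strategy sets are compact metric spaces and payoffs are continuous, beliefs can be taken to be countably additive. Neither compactness nor continuity can be dropped from this last claim.
- In a finite game, each strategy has a threshold such that it is consistent with CCBR exactly when $\epsilon$ is at least that threshold. All the thresholds can be computed in polynomial time. They can be very small: in the usual Traveler's Dilemma, every claim is consistent with CCBR once $\epsilon\ge 3\cdot10^{-11}$.

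Beliefs that depend on a player's own action also appear in Spohn's [2003] dependency equilibria. As Halpern and Pass [2013b] report, Salcedo [2013] independently characterized iterated minimax domination in terms of such beliefs. Capraro and Halpern [2014] study intermediate degrees of translucency in four social dilemmas. They use a particular family of beliefs, in which each opponent detects a deviation with a fixed probability and responds with her Nash equilibrium strategy. We allow all beliefs that respect the bound $\epsilon$, and the example above shows that this matters. FayazBakhsh and Fazli [2026] consider players who observe some of their opponents, but there a deviation leaves the others' strategies fixed.

Several of our tools are known. Iterated deletion under restrictions on beliefs is studied by Battigalli and Siniscalchi [2003], and the role of monotonicity by Apt and Zvesper [2010]. Our duality between beliefs and domination extends that of Pearce [1984], using a separation argument for finitely additive probabilities in the tradition of de Finetti (see [Heath and Sudderth 1972]). Our capped payoffs correspond to the known formula for the worst-case expectation over a total variation ball [Kuhn et al. 2024, Proposition 6.13], which involves conditional value-at-risk [Rockafellar and Uryasev 2000]. Infinite games with opaque players are treated by, among others, Lipman [1994], Arieli [2010], and Zoble [2026].

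## 2. $\epsilon$-COUNTERFACTUAL STRUCTURES

A game $\Gamma$ has players $1,\ldots,n$, where $n\ge2$, nonempty strategy sets $\Sigma_i$, and utility functions $u_i$. We assume throughout that the $u_i$ are bounded. We call $\Gamma$ *compact* if each $\Sigma_i$ is a compact metric space and each $u_i$ is continuous; finite games are compact. When a player $i$ is fixed, $\sigma,a,b$ range over $\Sigma_i$ and $\tau$ ranges over $\Sigma_{-i}$. For a probability $\nu$ on $\Sigma_{-i}$, we write $u_i(a,\nu)=\int u_i(a,\tau)\,d\nu(\tau)$.

The definitions in this section are those of Halpern and Pass, extended to infinite state spaces. A *counterfactual structure appropriate for $\Gamma$* is a tuple $M=(\Omega,\mathbf s,f,\mathcal{PR}_1,\ldots,\mathcal{PR}_n)$. Here $\mathbf s(\omega)$ is the strategy profile played at the state $\omega\in\Omega$, the probability $\mathcal{PR}_i(\omega)$ on $\Omega$ gives $i$'s beliefs at $\omega$, and $f(\omega,i,a)$ is the state that would result if $i$ switched to $a$. We require that

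1. $\mathcal{PR}_i(\omega)$ gives probability 1 to the states where $i$ has the same strategy and beliefs as at $\omega$;
2. $\mathbf s_i(f(\omega,i,a))=a$ and $f(\omega,i,\mathbf s_i(\omega))=\omega$.

We consider two kinds of structures.

- In a *finitely additive* structure, each $\mathcal{PR}_i(\omega)$ is a finitely additive probability on all subsets of $\Omega$. Every bounded function then has an integral.
- In a *Borel* structure, which we use only for compact games, $\Omega$ is a standard Borel space and each $\mathcal{PR}_i(\omega)$ is a countably additive Borel probability. The maps $\mathbf s$, $f(\cdot,i,\cdot)$, and $\omega\mapsto\mathcal{PR}_i(\omega)(E)$, for Borel $E$, must be Borel. A set has probability 1 if it contains a Borel set of probability 1.

A finite structure for a finite game is of both kinds.

Player $i$'s *counterfactual belief* $\mathcal{PR}^c_{i,a}(\omega)$ is the image of $\mathcal{PR}_i(\omega)$ under $f(\cdot,i,a)$. By conditions 1 and 2, it equals $\mathcal{PR}_i(\omega)$ when $a=\mathbf s_i(\omega)$. The structure is *strongly appropriate* if, for all $\omega$, $i$, and $a$, the probability $\mathcal{PR}^c_{i,a}(\omega)$ is concentrated on $\{\omega':\mathcal{PR}_i(\omega')=\mathcal{PR}^c_{i,a}(\omega)\}$.

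Two probabilities are *$\epsilon$-close* if they differ by at most $\epsilon$ on every event. $M$ is an *$\epsilon$-counterfactual structure* if actual and counterfactual beliefs about the other players are always $\epsilon$-close. That is,

$$|\mathcal{PR}^c_{i,a}(\omega)(E)-\mathcal{PR}_i(\omega)(E)|\le\epsilon$$

for all $\omega$, $i$, and $a$, and every event $E$ such that membership in $E$ depends only on the strategies and beliefs of the players other than $i$.

### 2.1 Common Counterfactual Belief of Rationality

Let $\nu^\omega_{i,a}$ be the distribution of $\mathbf s_{-i}$ under $\mathcal{PR}^c_{i,a}(\omega)$. Besides *true* and conjunction, we need the following formulas.

- $(M,\omega)\models play_i(\sigma)$ iff $\mathbf s_i(\omega)=\sigma$. We write $play(\vec\sigma)$ for $\bigwedge_i play_i(\sigma_i)$.
- $(M,\omega)\models RAT_i$ iff $u_i(\sigma,\nu^\omega_{i,\sigma})\ge u_i(a,\nu^\omega_{i,a})$ for all $a\in\Sigma_i$, where $\sigma=\mathbf s_i(\omega)$.
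- $(M,\omega)\models B_i^*\varphi$ iff, for all $a\in\Sigma_i$, $\mathcal{PR}^c_{i,a}(\omega)$ gives probability 1 to the states that satisfy $\varphi$.

Let $SRAT_i^0$ be *true*, and let $SRAT_i^{k+1}$ be

$$RAT_i\wedge B_i^*\Big(\bigwedge_{j\ne i}SRAT_j^k\Big).$$

Finally, $(M,\omega)\models CCBR$ iff $(M,\omega)\models SRAT_i^k$ for all $i$ and $k$.

## 3. CHARACTERIZING CCBR WITH BOUNDED TRANSLUCENCY

Fix $\epsilon\in[0,1]$. We first define the deletion procedure and study it in its own right. We then show that it captures CCBR.

### 3.1 Iterated $\epsilon$-Minimax Domination

Fix a player $i$ and a nonempty set $Z\subseteq\Sigma_{-i}$. Let $m_Z(a)=\inf_{\tau\in Z}u_i(a,\tau)$. For a *cap* $c\ge m_Z(a)$, define

$$g_Z(a,c,\tau)=\min\{u_i(a,\tau),c\}-\epsilon\,(c-m_Z(a)).$$

DEFINITION 3.1: *Strategy $\sigma\in\Sigma_i$ is* $\epsilon$-minimax dominated with respect to $Z$ *if there are a finitely supported probability $\alpha$ on $\Sigma_i$ and caps $c_a\ge m_Z(a)$ such that*

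$$\inf_{\tau\in Z}\Big[\sum_a\alpha_a\,g_Z(a,c_a,\tau)-u_i(\sigma,\tau)\Big]>0.\tag{1}$$

*By convention, every strategy is $\epsilon$-minimax dominated with respect to $\emptyset$.* ∎

Thus, in arguing for a switch to $a$, a player may count payoffs up to a cap of her choosing. She must then deduct $\epsilon$ times the gap between that cap and the worst outcome of $a$. When $\epsilon$ is clear, we just say "dominated".

We always have $g_Z(a,c,\tau)\le u_i(a,\tau)$. If $\epsilon=0$, equality holds for large $c$, so (1) says that a mixed strategy strictly dominates $\sigma$ by a uniform margin. If $\epsilon=1$, then $g_Z(a,c,\tau)\le m_Z(a)$, with equality for $c=m_Z(a)$. So $\sigma$ is dominated iff $m_Z(a)>\sup_{\tau\in Z}u_i(\sigma,\tau)$ for some $a$, which is minimax domination.

The following lemma explains the role of the caps. It applies both to finitely additive probabilities and, in compact games, to Borel probabilities.

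LEMMA 3.2: *If $\mu$ and $\nu$ are $\epsilon$-close probabilities on $\Sigma_{-i}$ with $\mu(Z)=\nu(Z)=1$, then $u_i(a,\nu)\ge\int g_Z(a,c,\cdot)\,d\mu$ for all $a$ and all $c\ge m_Z(a)$.*

**Proof:** Let $m=m_Z(a)$ and $h=\min\{u_i(a,\cdot),c\}$. On $Z$, the function $h$ takes values in $[m,c]$, so

$$\int h\,d\nu=m+\int_m^c\nu\{h>t\}\,dt,$$

and similarly for $\mu$. (This identity needs only finite additivity: it holds for simple functions and is preserved by uniform limits.) Hence $u_i(a,\nu)\ge\int h\,d\nu\ge\int h\,d\mu-\epsilon(c-m)$. ∎

A *reaction table* for $i$ is a function $r:\Sigma_i\to\Sigma_{-i}$. We read $r(a)$ as what the others would play if $i$ played $a$. Let $X_Z$ be the set of tables all of whose values lie in $Z$.

PROPOSITION 3.3: *For nonempty $Z\subseteq\Sigma_{-i}$, the following are equivalent:*

*(i) $\sigma$ is not $\epsilon$-minimax dominated with respect to $Z$;*

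*(ii) there are finitely additive probabilities $(\nu_a)_{a\in\Sigma_i}$ on $\Sigma_{-i}$ such that, for all $a$, $\nu_a(Z)=1$, $\nu_a$ is $\epsilon$-close to $\nu_\sigma$, and $u_i(\sigma,\nu_\sigma)\ge u_i(a,\nu_a)$;*

*(iii) there is a finitely additive probability $\pi$ on reaction tables such that $\pi(X_Z)=1$ and, for all $a$,*

$$\pi\{r:r(a)\ne r(\sigma)\}\le\epsilon\quad\text{and}\quad\int u_i(\sigma,r(\sigma))\,d\pi\ge\int u_i(a,r(a))\,d\pi.$$

**Proof:** To get (ii) from (iii), let $\nu_a$ be the distribution of $r(a)$ under $\pi$.

If (ii) holds, Lemma 3.2 gives

$$u_i(\sigma,\nu_\sigma)\ge\int g_Z(a,c,\cdot)\,d\nu_\sigma\quad\text{for all }a\text{ and all }c\ge m_Z(a).\tag{2}$$

The expression in brackets in (1) therefore has nonpositive integral with respect to $\nu_\sigma$, whatever the mixture and the caps. This proves (i).

Now assume (i). For $a\ne\sigma$, define bounded functions on $X_Z$ by

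$$\phi_a(r)=u_i(a,r(a))-u_i(\sigma,r(\sigma)),\qquad\psi_a(r)=\mathbf 1[r(a)\ne r(\sigma)]-\epsilon.$$

Let $K$ be the cone of finite nonnegative combinations of these functions. We claim that $\inf h\le0$ for all $h\in K$.

Suppose instead that $h=\sum_a(\alpha_a\phi_a+\lambda_a\psi_a)\in K$ has positive infimum. On a constant table, each $\psi_a$ equals $-\epsilon$, so some $\alpha_a$ is positive. Rescale so that $\sum_a\alpha_a=1$, and let $\delta=\inf h>0$. Whenever $\alpha_a>0$, put $c_a=m_Z(a)+\lambda_a/\alpha_a$.

Given $\tau\in Z$ and $\eta>0$, define $r\in X_Z$ as follows. If $\alpha_a>0$ and $u_i(a,\tau)>c_a$, choose $r(a)\in Z$ with $u_i(a,r(a))\le m_Z(a)+\eta$. For all other $a$, including $\sigma$, let $r(a)=\tau$. In either case, if $\alpha_a>0$ then

$$\alpha_a u_i(a,r(a))+\lambda_a\psi_a(r)\le\alpha_a\big(g_Z(a,c_a,\tau)+\eta\big).$$

If $\alpha_a=0$, then $\lambda_a\psi_a(r)\le0$. Summing over $a$, we get

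$$\delta\le h(r)\le\sum_{a:\alpha_a>0}\alpha_a g_Z(a,c_a,\tau)-u_i(\sigma,\tau)+\eta.$$

Since $\tau$ and $\eta$ were arbitrary, (1) holds. This contradicts (i) and proves the claim.

For a bounded function $v$ on $X_Z$, let $p(v)=\inf_{h\in K}\sup(v-h)$. By the claim, $\sup(v-h)\ge\inf v-\inf h\ge\inf v$, so $\inf v\le p(v)\le\sup v$. Since $K$ is a convex cone, $p$ is sublinear. By the Hahn–Banach theorem, there is a linear functional $\ell\le p$ on the bounded functions. Applying $\ell\le p$ to $v$ and to $-v$ gives $\inf v\le\ell(v)\le\sup v$. Thus $\ell$ is integration with respect to the finitely additive probability $\pi(E)=\ell(\mathbf 1_{E\cap X_Z})$. Finally, $\ell(h)\le p(h)\le0$ for all $h\in K$. Taking $h=\psi_a$ and $h=\phi_a$ gives (iii). ∎

Condition (ii) shows that domination is *monotone*: a strategy that is not dominated with respect to $Z$ is not dominated with respect to any superset of $Z$.

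DEFINITION 3.4: *Let $NSD^0_i(\Gamma,\epsilon)=\Sigma_i$. Obtain $NSD_i^{k+1}(\Gamma,\epsilon)$ from $NSD_i^k(\Gamma,\epsilon)$ by removing the strategies that are $\epsilon$-minimax dominated with respect to $NSD^k_{-i}(\Gamma,\epsilon)$. Let $NSD_i^\infty(\Gamma,\epsilon)=\bigcap_kNSD_i^k(\Gamma,\epsilon)$.* ∎

We abbreviate these sets as $N_i^k$ and $N_i^\infty$, and omit the subscript for the product over all players. By monotonicity, $N_i^{k+1}$ contains every strategy in $\Sigma_i$ that is not dominated with respect to $N^k_{-i}$.

Call a nonempty product set $S=S_1\times\cdots\times S_n$ *$\epsilon$-stable* if, for each $i$, no strategy in $S_i$ is dominated with respect to $S_{-i}$. By monotonicity and induction on $k$, every $\epsilon$-stable set is contained in $N^\infty$.

PROPOSITION 3.5: *If $\Gamma$ is compact, then each $N_i^k$ is nonempty and compact, and $N^\infty$ is the largest $\epsilon$-stable set.*

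**Proof:** For nonempty compact $Z\subseteq\Sigma_{-i}$, let $\Delta(Z)$ be the compact metrizable space of Borel probabilities on $Z$, with the weak topology. Let $G_i(Z)$ consist of the pairs $(\sigma,\mu)\in\Sigma_i\times\Delta(Z)$ such that

$$u_i(\sigma,\mu)\ge\int g_Z(a,c,\cdot)\,d\mu\quad\text{for all }a\text{ and all }c\ge m_Z(a).\tag{3}$$

Each of these inequalities defines a closed set, so $G_i(Z)$ is compact. It is nonempty, since we can take $\mu$ to be a point mass and $\sigma$ to be a best response to it.

The projection of $G_i(Z)$ onto $\Sigma_i$ is exactly the set of strategies not dominated with respect to $Z$. For (3) rules out (1), as in the previous proof. Conversely, if $\sigma$ is not dominated, then (2) holds for some finitely additive $\nu_\sigma$ with $\nu_\sigma(Z)=1$. By the Riesz representation theorem, some $\mu\in\Delta(Z)$ gives every continuous function on $Z$ the same integral as $\nu_\sigma$ does. This $\mu$ satisfies (3).

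By induction, the sets $N_i^k$ are nonempty and compact, and hence so is $N_i^\infty$. It remains to show that $N^\infty$ is $\epsilon$-stable. Put $Z_k=N^k_{-i}$ and $Z=N^\infty_{-i}$, and suppose that (1) holds for $\sigma$ and $Z$. By compactness, $\min_{Z_k}v$ increases to $\min_Zv$ for every continuous $v$. In particular, $c_a\ge m_{Z_k}(a)$, so the same caps are allowed for $Z_k$. With $Z_k$ in place of $Z$, the left side of (1) is

$$\min_{\tau\in Z_k}\Big[\sum_a\alpha_a\min\{u_i(a,\tau),c_a\}-u_i(\sigma,\tau)\Big]-\epsilon\sum_a\alpha_a\big(c_a-m_{Z_k}(a)\big).$$

This converges to the corresponding quantity for $Z$, so it is positive for some $k$. Hence $\sigma\notin N_i^\infty$. ∎

In finite games, one run of a deletion procedure handles all values of $\epsilon$ at once.

PROPOSITION 3.6: *Let $\Gamma$ be finite.*

*(a) If we repeatedly delete some strategies that are dominated with respect to the opponents' remaining profiles, and stop when there are none, then the result is $N^\infty$, whatever the order of deletion.*

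*(b) Each $\sigma\in\Sigma_i$ has a threshold $\theta_i(\sigma)\in[0,1]\cup\{\infty\}$ such that, for all $\epsilon\in[0,1]$, $\sigma\in NSD_i^\infty(\Gamma,\epsilon)$ iff $\epsilon\ge\theta_i(\sigma)$. If the payoffs are rational, then the finite thresholds are rational, and all thresholds can be computed in time polynomial in the size of the payoff table.*

**Proof:** For (a), monotonicity implies that no strategy of the $\epsilon$-stable set $N^\infty$ is ever deleted. The final set is therefore nonempty. It is then $\epsilon$-stable, so it is also contained in $N^\infty$.

For (b), let $e_i(\sigma,Z)$ be the least $\epsilon\in[0,1]$ for which Proposition 3.3(ii) holds, or $\infty$ if there is none. This is the value of a linear program in $\epsilon$ and the numbers $\nu_a(\tau)$, since closeness can be expressed using extra variables $y_a(\tau)\ge0$ with

$$y_a(\tau)\ge\nu_a(\tau)-\nu_\sigma(\tau),\qquad\sum_\tau y_a(\tau)\le\epsilon.$$

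Strategy $\sigma$ is $\epsilon$-minimax dominated with respect to $Z$ iff $\epsilon<e_i(\sigma,Z)$.

Let $S^0$ be the set of all profiles. Given $S^t$, let $e^t$ be the maximum of $e_i(\sigma,S^t_{-i})$ over all $i$ and $\sigma\in S_i^t$. If $e^t=0$, stop. Otherwise, obtain $S^{t+1}$ by deleting one strategy that attains the maximum. This is a valid deletion order for $\epsilon=0$, so no $S^t$ is empty. There are fewer than $\sum_i|\Sigma_i|$ steps.

Given $\epsilon$, let $t$ be the first index with $e^t\le\epsilon$. All the earlier deletions are valid for $\epsilon$, and no further deletion is possible. By (a), $NSD^\infty(\Gamma,\epsilon)=S^t$. Since the sets $S^t$ decrease, we can take $\theta_i(\sigma)=\min\{e^t:\sigma\in S_i^t\}$. Computing these numbers requires polynomially many linear programs of polynomial size. ∎

EXAMPLE 3.7: Consider the suppliers' game. Against $C$ and $D$, strategy $C$ pays $(3,0)$. With cap 4, the capped payoffs of $D$ are $(4-3\epsilon,\,1-3\epsilon)$. So $C$ is deleted if $\epsilon<1/3$. If $\epsilon\ge1/3$, the beliefs in the introduction show that $C$ is not dominated, and $D$ never is. The threshold of $C$ is thus exactly $1/3$.

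One might expect to interpolate between strict and minimax domination by using $(1-\epsilon)u_i(a,\tau)+\epsilon m_Z(a)$ in place of $g_Z$. That rule deletes $C$ for all $\epsilon<1/2$, so it deletes too much. It overlooks the possibility that a switch is noticed precisely when it would have been most profitable. ∎

Minimax domination involves only pure strategies. The next example shows that this is special to $\epsilon=1$. For every smaller $\epsilon$, mixtures with arbitrarily large support are needed.

EXAMPLE 3.8: Let $\epsilon<1$, and choose any $d\ge2$ such that $v=1-\epsilon-1/(d-1)\ge0$. Player 2 has strategies $1,\ldots,d$ and always gets 0. Player 1 has strategies $\sigma,a_1,\ldots,a_d$. Strategy $\sigma$ always pays $v$, while $a_k$ pays 0 against $k$ and 1 otherwise.

The least expected payoff of $a_k$ under a belief $\epsilon$-close to $\mu$ is $\max\{0,1-\mu(k)-\epsilon\}$. This is at most $v$ iff $\mu(k)\ge1/(d-1)$. No $\mu$ meets all $d$ of these conditions, but any $d-1$ of them can be met. By Proposition 3.3, $\sigma$ is dominated, but it ceases to be if any one $a_k$ is removed from the game. So every mixture that satisfies (1) uses all of $a_1,\ldots,a_d$. ∎

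By Proposition 3.6, in any given finite game, all sufficiently small $\epsilon$ give the same set as $\epsilon=0$. But "sufficiently small" can mean exponentially small.

EXAMPLE 3.9: In the Traveler's Dilemma [Basu 1994], each of two players claims an amount in $\{0,\ldots,H\}$. Claiming $x$ against $y$ pays $u(x,y)=\min\{x,y\}+2\,\mathrm{sgn}(y-x)$. Only the lowest claim is rationalizable. We show that nothing is deleted if $\epsilon\ge q^{H+1}$, where $q=(\sqrt{17}-1)/4\approx0.781$.

Let $Y$ take each value $y\ge0$ with probability $(1-q)q^y$. For all $x\ge0$,

$$\mathbb E[u(x+1,Y)-u(x,Y)]=q^{x+2}-(1-q)q^{x+1}-2(1-q)q^x=q^x(2q^2+q-2)=0.$$

So $\mathbb E[u(x,Y)]$ is a constant $V$. Let $\mu$ be the distribution of $\min\{Y,H\}$. Then $u(x,\mu)=V$ for $x<H$, and $u(H,\mu)=V-2q^{H+1}$. Thus each $x<H$ is an ordinary best response to $\mu$.

To justify $H$, obtain $\nu$ from $\mu$ by moving probability $q^{H+1}$ from $H$ to 0. This is possible because $\mu(H)=q^H$. For $x<H$ we have $u(x,H)-u(x,0)\ge2$, so $u(x,\nu)\le u(H,\mu)$. By Proposition 3.3, $H$ is not dominated either.

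The usual game, with claims from 2 to 100, corresponds to $H=98$, and $q^{99}<3\cdot10^{-11}$. (Bavly [2017] found exponential sensitivity in this game under a different perturbation, namely uncertainty about the available claims.) ∎

### 3.2 Characterizing Iterated $\epsilon$-Minimax Domination

We now connect the deletion procedure to CCBR.

DEFINITION 3.10: *A strategy profile is* $\epsilon$-minimax rationalizable *if it belongs to an $\epsilon$-stable set.* ∎

THEOREM 3.11: *Let $\Gamma$ be a game with bounded payoffs, and let $\epsilon\in[0,1]$. The following are equivalent:*

*(a) $\vec\sigma\in NSD^\infty(\Gamma,\epsilon)$;*

*(b) $play(\vec\sigma)\wedge CCBR$ holds at some state of a finitely additive $\epsilon$-counterfactual structure that is strongly appropriate for $\Gamma$;*

*(c) for each player $i$, some state of some finitely additive $\epsilon$-counterfactual structure appropriate for $\Gamma$ satisfies $play_i(\sigma_i)\wedge SRAT_i^k$ for all $k$.*

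*If $\Gamma$ is compact, these conditions hold iff $\vec\sigma$ is $\epsilon$-minimax rationalizable, and "finitely additive" can be replaced by "Borel" in (b) and (c). If $\Gamma$ is finite, it can be replaced by "finite".*

Taking $\Gamma$ finite and $\epsilon=1$ gives Theorem 3.8 of [Halpern and Pass 2013a]. We prove Theorem 3.11 through four lemmas, which also show that $k$ rounds of deletion correspond exactly to $SRAT_i^k$.

LEMMA 3.12: *Let $M$ be an $\epsilon$-counterfactual structure, of either kind, appropriate for $\Gamma$. If $(M,\omega)\models SRAT_i^k$, then $\mathbf s_i(\omega)\in N_i^k$.*

**Proof:** We use induction on $k$; the case $k=0$ is trivial. Suppose that $SRAT_i^{k+1}$ holds at $\omega$. Put $\sigma=\mathbf s_i(\omega)$ and $\nu_a=\nu^\omega_{i,a}$.

Since $B_i^*(\bigwedge_{j\ne i}SRAT_j^k)$ holds at $\omega$, the induction hypothesis gives $\nu_a(N^k_{-i})=1$ for all $a$. In particular, $N^k_{-i}\ne\emptyset$. Each $\nu_a$ is $\epsilon$-close to $\nu_\sigma$, because $M$ is an $\epsilon$-counterfactual structure. Finally, $RAT_i$ says that $u_i(\sigma,\nu_\sigma)\ge u_i(a,\nu_a)$ for all $a$. By Proposition 3.3, $\sigma$ is not dominated with respect to $N^k_{-i}$, so $\sigma\in N_i^{k+1}$.

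The argument applies to Borel structures as well: $N^k_{-i}$ is then compact, and the implication from (ii) to (i) uses only Lemma 3.2. ∎

For the converse, we first choose beliefs for each strategy, and then assemble them into a structure. A *reaction system* gives each player $i$ a set $R_i$, probabilities $\pi_{i,\sigma}$ on $R_i$, and maps $\rho_{i,\sigma,a}:R_i\to\Sigma_{-i}$, for $\sigma,a\in\Sigma_i$. We read $\rho_{i,\sigma,a}(r)$ as what the others do, in circumstances $r$, if $i$ intended to play $\sigma$ and plays $a$. For all $i$, $\sigma$, and $a$, we require the following.

- **R1.** $\rho_{i,\sigma,\sigma}$ is onto $\Sigma_{-i}$.
- **R2.** $\pi_{i,\sigma}\{\rho_{i,\sigma,a}\ne\rho_{i,\sigma,\sigma}\}\le\epsilon$.
- **R3.** For every $k$ such that $\sigma\in N_i^{k+1}$, we have $\pi_{i,\sigma}\{\rho_{i,\sigma,a}\in N^k_{-i}\}=1$ and

$$\int u_i(\sigma,\rho_{i,\sigma,\sigma})\,d\pi_{i,\sigma}\ge\int u_i(a,\rho_{i,\sigma,a})\,d\pi_{i,\sigma}.$$

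The system is *finitely additive* if each $\pi_{i,\sigma}$ is a finitely additive probability on all subsets of $R_i$. It is *Borel* if each $R_i$ is a standard Borel space, each $\pi_{i,\sigma}$ is a countably additive Borel probability, and the maps $(\sigma,a,r)\mapsto\rho_{i,\sigma,a}(r)$ and $\sigma\mapsto\pi_{i,\sigma}(E)$, for Borel $E$, are Borel.

LEMMA 3.13: *Every game has a finitely additive reaction system. If the game is finite, the sets $R_i$ can be taken to be finite.*

**Proof:** Let $R_i$ be the set of reaction tables for $i$, and let $\rho_{i,\sigma,a}(r)=r(a)$. Then R1 holds. If $\sigma\notin N_i^1$, let $\pi_{i,\sigma}$ be a point mass on a constant table; R2 holds, and R3 is vacuous.

Otherwise, for each $k$ with $\sigma\in N_i^{k+1}$, let $P_k$ be the set of probabilities that satisfy Proposition 3.3(iii) for $Z=N^k_{-i}$. These sets are nonempty and decrease with $k$. Give the finitely additive probabilities on $R_i$ the weakest topology that makes the integral of each bounded function continuous. This space is compact by the Banach–Alaoglu theorem, and each $P_k$ is closed. So the sets $P_k$ have a common element, which we take as $\pi_{i,\sigma}$. It satisfies R2 and R3. ∎

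LEMMA 3.14: *Every compact game has a Borel reaction system.*

**Proof:** We use the following selection theorem, a special case of [Kechris 1995, Theorem 18.18]: a compact subset of a product $X\times Y$ of compact metric spaces contains the graph of a Borel function defined on its projection onto $X$.

Let $R_i=\Sigma_{-i}\times[0,1]$ and $\rho_{i,\sigma,\sigma}(\tau,x)=\tau$, so that R1 holds. We take $\pi_{i,\sigma}$ to be the product of a probability $\mu_\sigma$, chosen below, with Lebesgue measure. If $\sigma\notin N_i^1$, let $\mu_\sigma$ be a fixed point mass, and let $\rho_{i,\sigma,a}(\tau,x)=\tau$ for all $a$.

The rest of $\Sigma_i$ is partitioned into the Borel sets $N_i^{k+1}\setminus N_i^{k+2}$, for $k\ge0$, and $N_i^\infty$. Since there are countably many pieces, we can treat each one separately. Let $Z=N^k_{-i}$ for the piece $N_i^{k+1}\setminus N_i^{k+2}$, and let $Z=N^\infty_{-i}$ for the piece $N_i^\infty$. By Proposition 3.5 and its proof, the piece lies in the projection of the compact set $G_i(Z)$. So there is a Borel map $\sigma\mapsto\mu_\sigma\in\Delta(Z)$ on the piece such that $(\sigma,\mu_\sigma)$ satisfies (3). The selection theorem also gives a Borel map $w:\Sigma_i\to Z$ with $u_i(a,w(a))=m_Z(a)$.

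Fix $\sigma$ in the piece and $a\ne\sigma$, and write $U=u_i(a,\cdot)$. Let $c$ be the least $t\ge m_Z(a)$ such that $\mu_\sigma\{U>t\}\le\epsilon$. Then $\mu_\sigma\{U>c\}\le\epsilon\le\mu_\sigma\{U\ge c\}$. Hence there is a $q\in[0,1]$ with

$$\mu_\sigma\{U>c\}+q\,\mu_\sigma\{U=c\}=\epsilon,$$

where we take $q=0$ if $\mu_\sigma\{U=c\}=0$. The set

$$L=\{(\tau,x):U(\tau)>c,\text{ or }U(\tau)=c\text{ and }x<q\}$$

thus has probability $\epsilon$. Let $\rho_{i,\sigma,a}(\tau,x)$ be $w(a)$ on $L$ and $\tau$ off $L$. Then R2 holds. Moreover, $\rho_{i,\sigma,a}$ and $\rho_{i,\sigma,\sigma}$ lie in $Z$ with probability 1, which gives the first part of R3. For all $(\tau,x)$,

$$u_i(a,\rho_{i,\sigma,a}(\tau,x))=\min\{U(\tau),c\}-(c-m_Z(a))\,\mathbf 1_L(\tau,x).$$

The integral of the right side is $\int g_Z(a,c,\cdot)\,d\mu_\sigma$, which is at most $u_i(\sigma,\mu_\sigma)$ by (3). This completes the proof of R3.

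It remains to check measurability. The quantities $\mu_\sigma\{u_i(a,\cdot)>t\}$ and $\mu_\sigma\{u_i(a,\cdot)=t\}$ are Borel in $(\sigma,a,t)$, being the measures of sections of Borel sets under a Borel kernel. Also, $m_Z$ is continuous, and $c\le t$ iff $m_Z(a)\le t$ and $\mu_\sigma\{U>t\}\le\epsilon$. So $c$ and $q$ are Borel in $(\sigma,a)$, and $\rho_{i,\sigma,a}(r)$ is Borel in $(\sigma,a,r)$. ∎

In the classical construction, one type for each strategy is enough [Brandenburger and Dekel 1987]. Here strong appropriateness forces a player who has switched to hold her counterfactual beliefs, and the bound $\epsilon$ must hold for her too. She cannot simply keep her old view of how the others react, since two of her counterfactual beliefs may be as much as $2\epsilon$ apart. We therefore let her type record her first switch, and have her believe that further switches go unnoticed.

LEMMA 3.15: *Given a reaction system, there is a strongly appropriate $\epsilon$-counterfactual structure $M$ of the same kind with the following property. For each profile $\vec\sigma$, there is a state where $\vec\sigma$ is played and where $SRAT_i^k$ holds for all $i$ and $k$ such that $\sigma_i\in N_i^k$. If $\Gamma$ and the sets $R_i$ are finite, so is $M$.*

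**Proof:** Define the set of *types* of player $i$ by

$$T_i=\{(\sigma,\sigma,\sigma):\sigma\in\Sigma_i\}\cup\{(\sigma,b,a)\in\Sigma_i^3:b\ne\sigma\}.$$

The components are the intended strategy, the first switch, and the current strategy. Call $\bar\sigma=(\sigma,\sigma,\sigma)$ the *basic type* of $\sigma$. The type $t[a']$ that results when $t$ switches to $a'$ is given by

$$\bar\sigma[a']=(\sigma,a',a'),\qquad(\sigma,b,a)[a']=(\sigma,b,a')\quad\text{if }b\ne\sigma.$$

Switching never changes the first component, and $t[a']=t$ if $a'$ is the current strategy of $t$.

Let $\Omega=\{(i,t,r):1\le i\le n,\ t\in T_i,\ r\in R_i\}$. For a type $t\in T_j$ with first component $\sigma$, let $\beta_{j,t}$ be the image of $\pi_{j,\sigma}$ under $r\mapsto(j,t,r)$. Fix a point $r_j^0\in R_j$ for each $j$.

At the state $\omega=(i,(\sigma,b,a),r)$, player $i$ has type $t_i(\omega)=(\sigma,b,a)$. For $j\ne i$, the type $t_j(\omega)$ is the basic type of $j$'s component of $\rho_{i,\sigma,b}(r)$. For every player $j$, define:

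- $\mathbf s_j(\omega)$ is the current strategy of $t_j(\omega)$;
- $\mathcal{PR}_j(\omega)=\beta_{j,t_j(\omega)}$;
- $f(\omega,j,a')=\omega$ if $a'=\mathbf s_j(\omega)$, and otherwise $f(\omega,j,a')=(j,t_j(\omega)[a'],r')$, where $r'=r$ if $j=i$ and $r'=r_j^0$ if $j\ne i$.

If the reaction system is Borel, then $\Omega$ is a standard Borel space and all these maps are Borel. If $\Gamma$ and the sets $R_i$ are finite, then $\Omega$ is finite.

*$M$ is strongly appropriate.* The probability $\beta_{j,t}$ is concentrated on states where $j$ has type $t$. This gives condition 1, and condition 2 is immediate. We have $f((j,t,r),j,a')=(j,t[a'],r)$ for all $t$, $r$, and $a'$. Hence, at every state $\omega$,

$$\mathcal{PR}^c_{j,a'}(\omega)=\beta_{j,\,t_j(\omega)[a']}.\tag{4}$$

This probability is concentrated on states where $j$ has type $t_j(\omega)[a']$. At those states, $j$'s belief is this same probability.

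*$M$ is an $\epsilon$-counterfactual structure.* Let $t=t_j(\omega)$, and compare the states $(j,t,r)$ and $(j,t[a'],r)$. If $t$ is not basic, then $t$ and $t[a']$ have the same first two components, so the other players have the same types at both states. If $t=\bar\sigma$, they have the same types unless $\rho_{j,\sigma,a'}(r)\ne\rho_{j,\sigma,\sigma}(r)$, which has probability at most $\epsilon$ by R2. Types determine strategies and beliefs. So if an event $E$ depends only on the others' strategies and beliefs, then the sets $\{r:(j,t,r)\in E\}$ and $\{r:(j,t[a'],r)\in E\}$ agree outside a set of probability at most $\epsilon$. By (4), the required bound follows.

*If $t_j(\omega)=\bar\sigma$ and $\sigma\in N_j^k$, then $(M,\omega)\models SRAT_j^k$.* We use induction on $k$, for all players and states at once. The case $k=0$ is trivial. Suppose that $\sigma\in N_j^{k+1}$. By (4), $\mathcal{PR}^c_{j,a}(\omega)$ is the distribution of the state $(j,(\sigma,a,a),r)$ when $r$ is drawn from $\pi_{j,\sigma}$. At that state, the other players have basic types and play $\rho_{j,\sigma,a}(r)$. The inequality in R3 therefore says that $RAT_j$ holds at $\omega$. Also by R3, for each $a$, the others' strategies lie in $N^k_{-j}$ with probability 1. By the induction hypothesis, $B_j^*(\bigwedge_{l\ne j}SRAT_l^k)$ holds at $\omega$. Thus $SRAT_j^{k+1}$ holds at $\omega$.

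Finally, given $\vec\sigma$, use R1 to choose $r$ with $\rho_{1,\sigma_1,\sigma_1}(r)=\vec\sigma_{-1}$. At the state $(1,\bar\sigma_1,r)$, each player $i$ has type $\bar\sigma_i$, so this state is as required. ∎

**Proof of Theorem 3.11:** Lemmas 3.13 and 3.15 show that (a) implies (b), with a finite structure if $\Gamma$ is finite. If $\Gamma$ is compact, Lemmas 3.14 and 3.15 give a Borel structure. For each kind of structure, (b) clearly implies (c), and (c) implies (a) by Lemma 3.12. For compact games, (a) is equivalent to $\epsilon$-minimax rationalizability by Proposition 3.5. ∎

Outside compact games, the theorem fails if beliefs are required to be countably additive.

EXAMPLE 3.16: Player 2 chooses $\tau\in(0,1]$ and always gets 0. Player 1 chooses between $\sigma$, which pays 0, and $a$, which pays $\tau$. Since $\inf_\tau u_1(a,\tau)=0$, nothing is deleted, for any $\epsilon$. Yet $a$ has positive expected payoff under every countably additive belief, so such beliefs never make $\sigma$ rational. The payoffs here are continuous. Adding the strategy $\tau=0$, with $u_1(\sigma,0)=0$ and $u_1(a,0)=1$, gives the same conclusion with compact strategy sets and a discontinuous payoff.

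For $\epsilon<1$, dropping the uniform margin from (1) does not repair this. Let player 2 choose a positive integer $l$, and again always get 0. Let $\sigma$ pay a constant $v\in(0,1-\epsilon)$, and, for $k\ge1$, let $a_k$ pay 1 if $k>l$ and 0 otherwise. No mixture, even with countable support, pays more than $v$ against every $l$, since the weight on $\{a_k:k>l\}$ tends to 0 as $l$ grows. But if $\mu$ is countably additive and $k$ is large, then every $\nu$ that is $\epsilon$-close to $\mu$ satisfies $u_1(a_k,\nu)\ge\mu\{l:l<k\}-\epsilon>v$. So again $\sigma$ is never rational. ∎

## 4. DISCUSSION

We have characterized CCBR for every bound $\epsilon$ on translucency. Rationalizability and iterated minimax domination are the two ends of a single increasing family of solution concepts, each of which can be read off from the payoffs.

The bound $\epsilon$ has a second natural reading. The definition of Halpern and Pass compares two distributions. One could instead require that each player assign probability at most $\epsilon$ to a given switch changing any other player's strategy or beliefs. This is a stronger condition on a structure, but the structures built in Lemma 3.15 satisfy it. So Theorem 3.11 holds under both readings.

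Nor is it essential that all switches be equally visible. Suppose that the bound is $\epsilon_i(\sigma,a)$ when player $i$ switches from $\sigma$ to $a$. Use this number in place of $\epsilon$ in the term $g_Z(a,c_a,\tau)$ of (1), in conditions (ii) and (iii) of Proposition 3.3, in $\psi_a$, and in R2. The proof that (a), (b), and (c) are equivalent, for finitely additive and for finite structures, is otherwise unchanged.

We have not characterized CCBR with countably additive beliefs outside compact games. Example 3.16 shows that a different procedure would be needed there. Even for opaque players, such games can require transfinite deletion [Lipman 1994], and Zoble's [2026] results for general definable payoffs rely on determinacy hypotheses.

## References

Apt, K. R. and J. A. Zvesper (2010). The role of monotonicity in the epistemic analysis of strategic games. arXiv:1010.5595.

Arieli, I. (2010). Rationalizability in continuous games. *Journal of Mathematical Economics 46*, 912–924.

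Basu, K. (1994). The traveler's dilemma: paradoxes of rationality in game theory. *American Economic Review 84*(2), 391–395.

Battigalli, P. and M. Siniscalchi (2003). Rationalization and incomplete information. *Advances in Theoretical Economics 3*(1).

Bavly, G. (2017). Uncertainty in the traveler's dilemma. *International Journal of Game Theory 46*. doi:10.1007/s00182-015-0508-4.

Brandenburger, A. and E. Dekel (1987). Rationalizability and correlated equilibria. *Econometrica 55*, 1391–1402.

Capraro, V. and J. Y. Halpern (2014). Translucent players: explaining cooperative behavior in social dilemmas. arXiv:1410.3363.

FayazBakhsh, M. and M. Fazli (2026). Who observes whom: network rationalizability and its complexity. arXiv:2611.20110.

Halpern, J. Y. and R. Pass (2013a). Game theory with translucent players. In *Proc. TARK 2013*. arXiv:1310.6438.

Halpern, J. Y. and R. Pass (2013b). Game theory with translucent players. Full version, arXiv:1308.3778.

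Heath, D. and W. Sudderth (1972). On a theorem of de Finetti, oddsmaking, and game theory. *Annals of Mathematical Statistics 43*, 2072–2077.

Kechris, A. S. (1995). *Classical Descriptive Set Theory*. New York: Springer.

Kuhn, D., S. Shafiee, and W. Wiesemann (2024). Distributionally robust optimization. arXiv:2411.02549.

Lipman, B. L. (1994). A note on the implications of common knowledge of rationality. *Games and Economic Behavior 6*, 114–129.

Pearce, D. G. (1984). Rationalizable strategic behavior and the problem of perfection. *Econometrica 52*(4), 1029–1050.

Rockafellar, R. T. and S. Uryasev (2000). Optimization of conditional value-at-risk. *Journal of Risk 2*(3), 21–41.

Salcedo, B. (2013). Implementation without commitment in moral hazard environments. Working paper.

Spohn, W. (2003). Dependency equilibria and the causal structure of decision and game situations. *Homo Oeconomicus 20*, 195–255.

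Zoble, S. (2026). Determinacy and epistemic game theory. arXiv:2612.41107.
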